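\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\title[BV structure and the group algebra]{The Batalin--Vilkovisky structure on the Hochschild cohomology ring of a finite group is not determined by the group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic two. We prove that the Batalin--Vilkovisky structure on Hochschild cohomology separates the counterexamples to the modular isomorphism problem found by Garc\'ia-Lucas, Margolis and del R\'io. More generally, there are arbitrarily large families of finite $2$-groups with the same group algebra over $k$ and with pairwise non-isomorphic Batalin--Vilkovisky algebras. The group algebra also fails to determine this structure over every finite field of odd characteristic.
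\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a finite group and let $k$ be a field. The cup product and the Lie bracket make the Hochschild cohomology $HH^*(k\Gamma)$ a Gerstenhaber algebra \cite{Gerstenhaber}. Both operations depend only on the algebra $k\Gamma$, and even only on its derived category \cite{Keller}.

By a theorem of T.~Tradler \cite{Tradler}, there is a third operation $\Delta$, which makes $HH^*(k\Gamma)$ a Batalin--Vilkovisky (BV) algebra. It was computed for the quaternion group of order eight by A.~Ivanov, S.~O.~Ivanov, Yu.~Volkov and G.~Zhou \cite{IIVZ}. Descriptions for all finite groups, in terms of centralisers, were given in \cite{LiuZhou, BKL}. The definition of $\Delta$ involves the standard symmetrising form of $k\Gamma$, and therefore the group basis. A derived equivalence transports the BV structure \cite{KLZ}, but the form has to be transported along with it. So it is natural to ask whether the BV algebra computed in these papers is an invariant of the group algebra, or whether it retains further information about the group.

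We show that it retains further information. D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io \cite{GMR} settled the modular isomorphism problem by finding non-isomorphic $2$-groups $G$ and $H$ with $kG\cong kH$ in characteristic two. Their family was enlarged by Margolis and T.~Sakurai \cite{MS}. Our main result, Theorem~\ref{Main}, says that \emph{for each of these pairs, and over every field of characteristic two, the BV algebras $HH^*(kG)$ and $HH^*(kH)$ are not isomorphic}. In fact the $r+1$ groups $G^i\times H^{r-i}$, which share one group algebra, have pairwise non-isomorphic BV algebras. Theorem~\ref{Odd} gives examples over every finite field of odd characteristic. The closest earlier result that we know of is topological. L.~Menichi \cite{Menichi} showed that over $\mathbb F_2$ the loop homology of $S^2$ and the Hochschild cohomology of $H^*(S^2)$ are isomorphic as Gerstenhaber algebras but not as BV algebras.

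The main task is to exclude isomorphisms of cohomology rings which do not come from isomorphisms of algebras. To do so we write $kG$ and $kH$ as one Clifford algebra. In degree one, $\Delta$ then becomes the divergence of a vector field with respect to a volume form. We show that an automorphism of the Gerstenhaber algebra has a square Jacobian on a suitable quotient of the centre. The volume forms attached to $G$ and $H$ cannot be matched by such an automorphism.

Two questions are left open. Our argument in odd characteristic is arithmetic and gives nothing over an algebraically closed field. Moreover, we do not decide whether every finite $p$-group is determined by its modular group algebra together with the standard form.

\section{Hochschild cohomology in low degrees}

All algebras are finite dimensional over a field $k$. For an algebra $A$, the space $HH^0(A)$ is the centre $Z(A)$, and $HH^1(A)$ is the space of derivations of $A$ modulo the inner ones. We use the same letter for a derivation and its class. The Gerstenhaber bracket of two derivations is their commutator, and the bracket of a derivation $D$ with $w\in Z(A)$ is $D(w)$.

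\begin{Def}
A \emph{BV algebra} is a Gerstenhaber algebra with an operator $\Delta$ of degree $-1$ such that $\Delta^2=0$ and
$$[a,b]=-(-1)^{(|a|-1)|b|}\big(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\big)$$
for all homogeneous $a,b$. An isomorphism of BV algebras is an isomorphism of graded $k$-algebras commuting with $\Delta$. It necessarily preserves the bracket.
\end{Def}

A \emph{symmetrising trace} on $A$ is a linear map $\tau\colon A\to k$ such that the form $(a,b)\mapsto\tau(ab)$ is symmetric and non-degenerate.

\begin{Thm}\cite[Theorem 1]{Tradler}
Let $\tau$ be a symmetrising trace on $A$, and use it to identify $HH^*(A)$ with the dual of $HH_*(A)$. Then the dual $\Delta_\tau$ of Connes' operator makes the Gerstenhaber algebra $HH^*(A)$ a BV algebra. In degree one it is given by
\begin{equation}\label{Delta}
\tau\big(\Delta_\tau(D)\,a\big)=\tau\big(D(a)\big)\qquad(a\in A).
\end{equation}
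\end{Thm}

The \emph{standard trace} $\tau_\Gamma$ of a group algebra $k\Gamma$ is the coefficient of the identity element. By the BV algebra $HH^*(k\Gamma)$ we always mean the one defined by $\tau_\Gamma$. It is the direct product of the BV algebras of the blocks of $k\Gamma$, each block being equipped with the restriction of $\tau_\Gamma$.

\section{Comparing symmetrising traces}

If $\tau$ is a symmetrising trace on $A$, then the others are the maps $u\tau\colon a\mapsto\tau(ua)$, where $u$ is a unit of $Z(A)$. The following rules are the familiar ones for the divergence of a vector field; compare \cite{Koszul}.

\begin{Lem}\label{Rules}
Let $D$ be a derivation of $A$, let $w\in Z(A)$ and let $u$ be a unit of $Z(A)$. Then
\begin{enumerate}
\item $\tau(\Delta_\tau(D))=0$;
\item $\Delta_\tau(wD)=w\Delta_\tau(D)-D(w)$;
\item $\Delta_{u\tau}(D)=\Delta_\tau(D)-u^{-1}D(u)$.
\end{enumerate}
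\end{Lem}

\begin{proof}
For (1) put $a=1$ in \eqref{Delta}. For (2) apply $\tau$ to the identity $wD(a)=D(wa)-D(w)a$. By \eqref{Delta} we have $u\Delta_{u\tau}(D)=\Delta_\tau(uD)$, so (3) follows from (2).
\end{proof}

Let $A'$ be a second algebra, with symmetrising trace $\tau'$. The K\"unneth formula gives $Z(A\ot A')=Z(A)\ot Z(A')$ and
\begin{equation}\label{Kunneth}
HH^1(A\ot A')=\big(HH^1(A)\ot Z(A')\big)\oplus\big(Z(A)\ot HH^1(A')\big).
\end{equation}
Here $D\ot w$ is the derivation $a\ot a'\mapsto D(a)\ot wa'$. It is immediate from \eqref{Delta} that
\begin{equation}\label{DeltaTensor}
\Delta_{\tau\ot\tau'}(D\ot w)=\Delta_\tau(D)\ot w.
\end{equation}

\section{Examples in odd characteristic}

In this section $k$ is a finite field of odd characteristic $p$ with $q$ elements, and $2^s$ is the largest power of $2$ dividing $q-1$. Let $P=\langle g\rangle$ be a group of order $p$ and put
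$$Q=\langle\rho,\sigma\mid \rho^{2^{s+1}}=\sigma^2=1,\ \sigma\rho\sigma=\rho^{1+2^s}\rangle .$$
We form two semidirect products $P\rtimes Q$:
\begin{itemize}
\item in $G_1$, the element $\rho$ centralises $P$ and $\sigma$ inverts it;
\item in $G_2$, the element $\sigma$ centralises $P$ and $\rho$ inverts it.
\end{itemize}

\begin{Thm}\label{Odd}
The algebras $kG_1$ and $kG_2$ are isomorphic, but the BV algebras $HH^*(kG_1)$ and $HH^*(kG_2)$ are not.
\end{Thm}

\begin{proof}
The element $\rho^2$ is central of order $2^s$ in both groups. Hence $kG_i$ is the product of the algebras $A_i(\zeta)=kG_i/(\rho^2-\zeta)$, where $\zeta\in k$ and $\zeta^{2^s}=1$. The elements $g^j\rho^a\sigma^b$ with $0\le j<p$ and $a,b\in\{0,1\}$ form a basis of $A_i(\zeta)$. Up to the factor $2^{-s}$, which does not affect $\Delta$, the standard trace restricts to the coefficient $\tau$ of $1$ in this basis. We have $\sigma\rho=\zeta^{2^{s-1}}\rho\sigma$.

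Suppose that $\zeta=\mu^2$ is a square in $k$. Then $\rho$ and $\sigma$ commute, and
$$g\mapsto g,\qquad\rho\mapsto\mu\sigma,\qquad\sigma\mapsto\mu^{-1}\rho$$
defines an isomorphism $A_1(\zeta)\to A_2(\zeta)$ which preserves $\tau$.

Suppose that $\zeta$ is not a square. Then $\rho$ and $\sigma$ anticommute and generate a copy of $M_2(k)$. The element $w=g-g^{-1}$ generates the radical of $kP$. The elements $v_1=w\rho\in A_1(\zeta)$ and $v_2=w\sigma\in A_2(\zeta)$ are central, and comparing dimensions gives
$$A_i(\zeta)=M_2(k)\ot k[v_i]/(v_i^p).$$
This proves that $kG_1\cong kG_2$.

Keep $\zeta$ a non-square, and let $\partial=d/dv_i$. By Lemma~\ref{Rules}(2), the image of $\Delta\colon HH^1\to HH^0=k[v_i]/(v_i^p)$ contains the image of the map $f\mapsto f\Delta(\partial)-\partial(f)$. This map is injective on the radical, as one sees from the lowest term of $f$. So by Lemma~\ref{Rules}(1), the image of $\Delta$ is exactly the kernel of $\tau$ on the centre. Since $w^{p-1}=\sum_j g^j$, we have
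$$\tau(1)=1,\qquad \tau(v_1^{p-1})=\zeta^{(p-1)/2},\qquad\tau(v_2^{p-1})=1 .$$

Now assume that $HH^*(kG_1)$ and $HH^*(kG_2)$ are isomorphic BV algebras. An isomorphism matches the blocks, and the blocks coming from squares $\zeta$ contribute the same BV algebras on both sides. Therefore $HH^*(A_1(\zeta))\cong HH^*(A_2(\zeta'))$ for some non-squares $\zeta,\zeta'$. Such an isomorphism sends $v_1^{p-1}$ to $c^{p-1}v_2^{p-1}$ with $c\in k^\times$, and it preserves the image of $\Delta$. Hence $\zeta^{(p-1)/2}=c^{p-1}$. Raising this to the power $(q-1)/(p-1)$ gives $-1=1$, a contradiction.
\end{proof}

\section{A Clifford algebra model for $kG$ and $kH$}

From now on $k$ is an arbitrary field of characteristic two. Fix integers $n>m>\ell\ge2$ and put
$$N=2^{n-1},\qquad M=2^{m-1},\qquad K=2^\ell,$$
so that $N>M\ge K\ge4$. In a group we write $c^g=g^{-1}cg$ and $(h,g)=h^{-1}g^{-1}hg$. Our groups are
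$$\begin{aligned}
G&=\langle g,h,c\mid c=(h,g),\ g^{2^n}=h^{2^m}=c^{2^\ell}=1,\ c^g=c^{-1},\ c^h=c^{-1}\rangle,\\
H&=\langle g,h,c\mid c=(h,g),\ g^{2^n}=h^{2^m}=c^{2^\ell}=1,\ c^g=c^{-1},\ c^h=c\rangle .
\end{aligned}$$
The isomorphism $kG\cong kH$ is due to \cite{GMR} for $\ell=2$ and to \cite{MS} in general. We need it in an explicit form. The idea of using generators with central squares is taken from those papers.

Let $R=k[X,Y,z]/(X^N,Y^M,z^K)$. Let $A$ be the $R$-algebra generated by $x$ and $y$ with relations
$$x^2=X,\qquad y^2=Y,\qquad xy+yx=z.$$
This is the Clifford algebra of a binary quadratic form over $R$, so it is free over $R$ with basis $1,x,y,xy$. In particular $\dim A=2^{n+m+\ell}$. It is $\mathbb Z^2$-graded by the degrees in $x$ and in $y$.

For $v\in A$ we write $v=v_0+v_1x+v_2y+v_3xy$ with $v_i\in R$. Then
\begin{equation}\label{Comm}
[x,v]=z(v_2+v_3x),\qquad [y,v]=z(v_1+v_3y).
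\end{equation}
It follows that
$$Z(A)=R+I,\qquad\text{where } I=z^{K-1}A.$$
The ideal $I$ is the annihilator of $z$, and $I^2=0$. We denote by $v\mapsto\ol v$ the map onto the commutative quotient
$$\ol A=A/zA=k[x,y]/(x^{2N},y^{2M}).$$

\begin{Lem}\label{Iso}
Put $a=1+x$. There are isomorphisms $kG\to A$ and $kH\to A$, given as follows:
\begin{itemize}
\item for $G$, take $b=1+y$ and send $g\mapsto a$, $h\mapsto b$;
\item for $H$, take $b=1+x+y$ and send $g\mapsto a$, $h\mapsto a^{-1}b$.
\end{itemize}
In both cases the image of $c$ commutes with $ab$, and $z=ab(1+c)$.
\end{Lem}

\begin{proof}
For either choice of $b$, the elements $a$ and $b$ are units with central squares, and $ab+ba=z$. Put $c=(b,a)$. From $1=(b,a^2)=cc^a$ and $1=(b^2,a)=c^bc$ we get $c^a=c^b=c^{-1}$. Since $ba=abc$, we have $z=ab(1+c)$, whence $c^K=1$. Also $a^{2N}=1$.

If $b=1+y$, then $b^{2M}=1$, so the relations of $G$ hold.

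If $b=1+x+y$, put $d=a^{-1}b$. Then $(d,a)=c$ and $c^d=c$. Moreover $d^2c=dd^a=a^{-2}b^2$. As $M\ge K$, we have $c^M=1$ and
$$b^{2M}=(1+X+Y+z)^M=1+X^M=a^{2M}.$$
Hence $d^{2M}=1$, so the relations of $H$ hold.

Both resulting homomorphisms are surjective. The presentations show that $G$ and $H$ have order at most $2^{n+m+\ell}=\dim A$, so both are isomorphisms.
\end{proof}

We identify $kG$ and $kH$ with $A$ by this lemma. Let $\tau_0\colon A\to k$ be the coefficient of the monomial
$$X^{N-1}Y^{M-1}z^{K-1}xy .$$
By \eqref{Comm}, $\tau_0$ vanishes on commutators. The monomial has the largest degree in $A$, so it spans the socle of the local algebra $A=kG$. Thus $\tau_0$ is a symmetrising trace, and there are central units $u_G,u_H$ such that $\tau_G=u_G\tau_0$ and $\tau_H=u_H\tau_0$.

\begin{Lem}\label{Units}
We have
$$\begin{aligned}
\ol u_G&=\big((1+X)(1+Y)\big)^{K/2-1}=1+X+Y+\cdots,\\
\ol u_H&=(1+X)^M\big((1+X)(1+X+Y)\big)^{K/2-1}=1+Y+\cdots,
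\end{aligned}$$
where the dots stand for terms of degree at least two in $X$ and $Y$.
\end{Lem}

\begin{proof}
Let $\Gamma$ be $G$ or $H$, with $a$ and $b$ as in Lemma~\ref{Iso}. Then $\ol A$ is the group algebra of $\Gamma/\langle c\rangle$. Let $\ol\tau\colon\ol A\to k$ be the coefficient of $x^{2N-1}y^{2M-1}$, so that $\tau_0(z^{K-1}v)=\ol\tau(\ol v)$ for $v\in A$.

We first show that $\ol\tau$ is the coefficient of a single element $\gamma$ of $\Gamma/\langle c\rangle$. The monomial $x^{2N-1}$ occurs in $a^i$ exactly when $i\equiv-1\pmod{2N}$. For $\Gamma=G$ this fact and its analogue for $b$ give $\gamma=(ab)^{-1}$. For $\Gamma=H$ the group elements are $a^id^j$, where $d=1+a^{-1}y$ and $0\le j<2M$. The power $y^{2M-1}$ occurs in $a^id^j$ only for $j=2M-1$, and its coefficient is then $a^{i+1-2M}$. Hence $\gamma=a^{2M-2}d^{-1}=a^{2M}(ab)^{-1}$.

Next, $z^{K-1}=(ab)^{K-1}(1+c+\dots+c^{K-1})$. So $\tau_\Gamma(z^{K-1}v)$ is the coefficient of the identity element in $(ab)^{K-1}\ol v$. In other words,
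$$\ol\tau(\ol u_\Gamma\,\ol v)=\ol\tau\big(\gamma(ab)^{K-1}\ol v\big)\qquad(v\in A).$$
Since $\ol\tau$ is non-degenerate, $\ol u_\Gamma=\gamma(ab)^{K-1}$. This gives the two formulas. The linear terms are as stated because $K/2-1$ is odd and $M$ is even.
\end{proof}

\section{Derivations of $A$}

We write $\Delta_0$ for the BV operator of $\tau_0$, and $\Delta_u$ for that of $u\tau_0$.

As a $k$-algebra, $A$ is generated by $x$ and $y$ subject to
$$[x,z]=[y,z]=0,\qquad x^{2N}=y^{2M}=z^K=0,\qquad\text{where } z=xy+yx .$$
Consider a derivation of $k\langle x,y\rangle$ which sends $x$ and $y$ into $k+kx+ky$. It sends each of $x^2$, $y^2$, $z$ into $kz$. Since $N$, $M$ and $K$ are even, it preserves the ideal of relations and induces a derivation of $A$. We obtain the following six derivations.
$$\begin{array}{c|cccccc}
D&\partial&\partial'&t&t'&e&f\\ \hline
D(x)&1&0&x&0&y&0\\
D(y)&0&1&0&y&0&x\\
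D|_R&0&0&z\partial_z&z\partial_z&z\partial_X&z\partial_Y
\end{array}$$
Here $\partial_X,\partial_Y,\partial_z$ are the partial derivatives on $R$. The derivation $E=[e,f]$ equals $t+t'$ and satisfies $E^2=E$. Consequently
\begin{equation}\label{Toral}
[E,[E,D]]=[E,D]\qquad\text{for every derivation }D.
\end{equation}
The same holds when $E$ is regarded as a derivation of a tensor product $A\ot A'$.

\begin{Lem}\label{Six}
The operator $\Delta_0$ vanishes on $\partial,\partial',t,t',e,f$.
\end{Lem}

\begin{proof}
The trace $\tau_0$ is supported in the single degree $(2N+K-2,\,2M+K-2)$. Both entries are even, so $\tau_0\circ t=\tau_0\circ t'=0$. If $D$ is homogeneous, then by \eqref{Delta} the element $\Delta_0(D)$ is homogeneous of the same degree. The other four derivations have degrees $(-1,0)$, $(0,-1)$, $(-1,1)$ and $(1,-1)$, and $A$ is zero in these degrees.
\end{proof}

\begin{Lem}\label{Der}
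Let $D$ be a derivation of $A$, and let $p=D(x)$ and $q=D(y)$. Then
\begin{enumerate}
\item $p_3,q_3\in z^2R$;
\item $D(I)\subseteq I$, and modulo $I$ we have
$$D(X)\equiv zp_2,\qquad D(Y)\equiv zq_1,\qquad D(z)\equiv z(p_1+q_2);$$
\item modulo $z^2R+I$ we have
$$\Delta_0(D)\equiv z\big(\partial_Xp_2+\partial_Yq_1+\partial_z(p_1+q_2)\big).$$
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{Comm},
$$\begin{aligned}
D(X)&=[x,p]=z(p_2+p_3x),\\
D(Y)&=[y,q]=z(q_1+q_3y),\\
D(z)&=[y,p]+[x,q]=z(p_1+q_2+p_3y+q_3x).
\end{aligned}$$
The first two elements are central, so $p_3,q_3\in z^{K-2}R$. This gives (1) and the congruences in (2). Since $D(z)\in zA$, we also get $D(I)\subseteq I$.

Write
$$D=p_0\partial+p_1t+p_2e+q_0\partial'+q_1f+q_2t'+D' .$$
By Lemmas~\ref{Rules}(2) and~\ref{Six}, the first six terms contribute exactly the right hand side of (3). By (1), the derivation $D'$ has values in $z^2A$, so $z^{K-2}D'=0$. Lemma~\ref{Rules}(2) now gives $z^{K-2}\Delta_0(D')=D'(z^{K-2})$, which is zero because $K-2$ is even. Therefore $\Delta_0(D')\in Z(A)\cap z^2A=z^2R+I$.
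\end{proof}

\section{BV-structure on $HH^*(kG)$ and $HH^*(kH)$}

Fix $r\ge1$ and put
$$B=A^{\ot r},\qquad Z=Z(B),\qquad L=HH^1(B).$$
The ring $Z$ is local; let $\fm$ be its maximal ideal. The symbols $x_j$, $X_j$, $z_j$, $I_j$, $e_j$ and so on refer to the $j$-th tensor factor. We keep the notation $\Delta_0$ and $\Delta_u$ for the operators of the traces $\tau_0^{\ot r}$ and $u\tau_0^{\ot r}$. Define ideals of $Z$ by
$$\fa_j=I_jZ,\qquad\fp_j=z_jZ+\fa_j .$$

By \eqref{Kunneth} we have $L=L_1\oplus\dots\oplus L_r$, where $L_j$ comes from the derivations of the $j$-th factor. Lemma~\ref{Der} and \eqref{DeltaTensor} show that $\fa_j$ and $\fp_j$ are stable under $L$, and that
\begin{equation}\label{Small}
[L_j,Z]\subseteq\fp_j,\qquad\Delta_0(L_j)\subseteq\fp_j .
\end{equation}

Let $\Phi$ be an automorphism of the Gerstenhaber algebra $HH^*(B)$.

\begin{Lem}\label{Permute}
There is a permutation $\pi$ of $\{1,\dots,r\}$ such that $\Phi(\fa_i)=\fa_{\pi(i)}$ and $\Phi(\fp_i)=\fp_{\pi(i)}$ for all $i$.
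\end{Lem}

\begin{proof}
Let $\fn_j$ be the smallest $L$-stable ideal of $Z$ containing $z_j$. Then $z_jZ\subseteq\fn_j\subseteq\fp_j$. The annihilator of $z_j$ in $Z$ is $\fa_j$, and $\fa_j\fp_j=0$. Hence
$$\fa_j=\mathrm{ann}(\fn_j),\qquad\fp_j=\fn_j+\mathrm{ann}(\fn_j).$$
The ideals $\fn_j$ are therefore distinct, and by symmetry they have the same dimension. So it is enough to show that each $\Phi(\fn_i)$ contains some $z_j$.

Put $w=\Phi(z_i)$. Since $z_i=t_i(z_i)$, we have $w\in[L,Z]$. By \eqref{Small} we can write
$$w=\sum_j\lambda_jz_j+w',\qquad\lambda_j\in Z,\quad w'\in\sum_j\fa_j .$$
As $I^2=0$ and the characteristic is two, $w^2=\sum_j\lambda_j^2z_j^2$. On the other hand $z_i^2\notin\fm^3$. This can be seen in the truncated polynomial ring $Z/\sum_j\fa_j$, where the first vanishing power of $z_i$ has exponent $K-1\ge3$. Hence $w^2\notin\fm^3$, and some $\lambda_j$ is a unit. For this $j$ the monomial $z_j$ occurs in $w$.

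The operator $t_jt_j'$ is the projection onto the part whose degrees in $x_j$ and in $y_j$ are both odd. In $Z(A)=R+I$ this part lies in $zR$. Therefore $t_jt_j'(w)$ is a unit multiple of $z_j$. It belongs to the $L$-stable ideal $\Phi(\fn_i)$.
\end{proof}

Assume now that $\pi$ is the identity. Fix $j$, and write $x,y,X,Y,z,\partial,e,f$ for the objects belonging to the $j$-th factor. Put
$$\begin{aligned}
T&=Z\Big/\sum_i\fp_i=k[X_1,Y_1,\dots,X_r,Y_r]/(X_i^N,\,Y_i^M),\\
S&=Z\Big/\Big(\fa_j+\fp_j^3+\sum_{i\ne j}\fp_i\Big)=T[z]/(z^3).
\end{aligned}$$
Then $L$ acts on $S$, and $\Phi$ induces automorphisms of $S$ and of $T=S/zS$. For $w$ in $Z$ or in $S$, let $\ol w$ be its class in $T$. We write $\xi_X$ and $\xi_Y$ for the partial derivatives of an element $\xi\in T$.

The next lemma is the key step. Although $\Phi$ is only assumed to respect the Gerstenhaber structure, it must respect $\Delta_0$ to first order on $e$ and $f$.

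\begin{Lem}\label{Key}
Let $e'=\Phi(e)$ and $f'=\Phi(f)$.
\begin{enumerate}
\item If $w\in S$ and $e'(w),f'(w)\in z^2S$, then $\ol w_X=\ol w_Y=0$.
\item The images of $\Delta_0(e')$ and $\Delta_0(f')$ in $S$ lie in $z^2S$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{Small}, only the component of $e'$ in $L_j$ contributes to the action of $e'$ on $S$, or to the image of $\Delta_0(e')$ in $S$. Choose a derivation representing this component. Lemma~\ref{Der} applies to it, the coefficients $p_i,q_i$ now lying in $R\ot Z(A)^{\ot(r-1)}\subseteq Z$. Put $\alpha=\ol p_2$ and $\beta=\ol q_1$, and define $\theta,\theta'\in T$ by
$$p_1+q_2\equiv\theta+\theta'z\pmod{z^2S}.$$
Lemma~\ref{Der}(3) gives
\begin{equation}\label{DeltaE}
\Delta_0(e')\equiv z(\alpha_X+\beta_Y+\theta')\pmod{z^2S}.
\end{equation}
Let $\gamma,\delta\in T$ be the analogues of $\alpha,\beta$ for $f'$.

Since $\Phi$ preserves $zS$, we have $\Phi(z)=\lambda z+\mu z^2$ with $\lambda,\mu\in T$ and $\lambda$ a unit. The relation $e(z)=0$ implies $e'(\Phi(z))=0$. By Lemma~\ref{Der}(2) this reads
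$$\lambda\theta z+(\lambda\theta'+\alpha\lambda_X+\beta\lambda_Y)z^2=0 .$$
Hence
\begin{equation}\label{Theta}
\theta=0,\qquad\lambda\theta'=\alpha\lambda_X+\beta\lambda_Y,
\end{equation}
and similarly for $f'$. In particular $e'(z),f'(z)\in z^2S$. So for every $w\in S$ we have
\begin{equation}\label{Action}
e'(w)\equiv z(\alpha\ol w_X+\beta\ol w_Y),\qquad f'(w)\equiv z(\gamma\ol w_X+\delta\ol w_Y)\pmod{z^2S}.
\end{equation}

Let $\xi,\eta\in T$ be the classes of $\Phi(X)$ and $\Phi(Y)$. Apply $\Phi$ to the relations $e(X)=f(Y)=z$ and $e(Y)=f(X)=0$. By \eqref{Action} we get
\begin{equation}\label{Matrix}
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
\begin{pmatrix}\xi_X&\eta_X\\ \xi_Y&\eta_Y\end{pmatrix}
=\begin{pmatrix}\lambda&0\\0&\lambda\end{pmatrix}.
\end{equation}
Thus $\kappa=\alpha\delta+\beta\gamma$ is a unit of $T$. Together with \eqref{Action}, this proves (1).

We claim that $\kappa=1$. The algebra $B/(z_1,\dots,z_r)$ is the largest commutative quotient of $B$, so the Lie algebra $L$ acts on it. This algebra contains $T$, and the action is $T$-linear by \eqref{Small}. By Lemma~\ref{Der}(1), the action preserves the free $T$-module
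$$V=T\oplus Tx\oplus Ty,$$
and it is zero on the summand $T$. Since $\theta=0$, the element $e'$ acts on $V/T$ as $\alpha e+\beta f$ plus a scalar from $T$. Likewise $f'$ acts there as $\gamma e+\delta f$ plus a scalar. As $[e,f]$ is the identity on $V/T$, the commutator $E'=[e',f']$ acts on $V/T$ as multiplication by $\kappa$.

The derivation $\partial$ maps $V$ onto $T$ and factors through $V/T$. It follows that $[E',\partial]$ acts on $V$ as $\kappa\partial$, and that $[E',[E',\partial]]$ acts as $\kappa^2\partial$. Since $E'=\Phi([e,f])$, identity \eqref{Toral} shows that these two brackets are equal. Hence $\kappa^2=\kappa$, and the claim follows.

Taking determinants in \eqref{Matrix}, we find that the Jacobian is a square:
$$\xi_X\eta_Y+\xi_Y\eta_X=\lambda^2 .$$
Solving \eqref{Matrix} then gives
$$\lambda\alpha=\eta_Y,\qquad\lambda\beta=\eta_X,\qquad\lambda\gamma=\xi_Y,\qquad\lambda\delta=\xi_X .$$
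By \eqref{Theta},
$$\lambda(\alpha_X+\beta_Y+\theta')=(\lambda\alpha)_X+(\lambda\beta)_Y=\eta_{YX}+\eta_{XY}=0 .$$
So (2) for $e'$ follows from \eqref{DeltaE}. The same computation with $\xi$ in place of $\eta$ proves it for $f'$.
\end{proof}

For a unit $u\in Z$, let $\nu(u)$ be the number of indices $j$ such that the monomial $X_j$ has a nonzero coefficient in $\ol u\in T$.

\begin{Prop}\label{Invariant}
Let $u$ and $v$ be units of $Z$. If the BV algebras $(HH^*(B),\Delta_u)$ and $(HH^*(B),\Delta_v)$ are isomorphic, then $\nu(u)=\nu(v)$.
\end{Prop}

\begin{proof}
An isomorphism is a Gerstenhaber automorphism $\Phi$ with $\Phi\Delta_u=\Delta_v\Phi$. A permutation of the tensor factors is an automorphism of $B$ which preserves $\tau_0^{\ot r}$ and $\nu$. Composing $\Phi$ with such a permutation, and replacing $v$ by its image, we may assume that $\pi$ is the identity in Lemma~\ref{Permute}.

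Fix $j$ and use the notation of Lemma~\ref{Key}. By Lemmas~\ref{Rules}(3) and~\ref{Six} we have $\Delta_u(e)=u^{-1}e(u)$. Applying $\Phi$ gives
$$\Phi(u)^{-1}e'(\Phi(u))=\Delta_v(e')=\Delta_0(e')+v^{-1}e'(v).$$
So the unit $w=v\,\Phi(u)^{-1}$ satisfies $e'(w)=w\Delta_0(e')$. In the same way $f'(w)=w\Delta_0(f')$. The two parts of Lemma~\ref{Key} give $\ol w_X=0$. Therefore the monomial $X=X_j$ occurs in $\ol v$ if and only if it occurs in $\Phi(\ol u)$.

It remains to find the variables of $T$ whose images under $\Phi$ contain the monomial $X$.
\begin{itemize}
\item For $i\ne j$, the elements $X_i$ and $Y_i$ are killed by $e$ and $f$. So their images are killed by $e'$ and $f'$, and by Lemma~\ref{Key}(1) they do not contain $X$.
\item We have $\Phi(Y)^M=0$, whereas $X^M\ne0$ in $T$ because $N>M$. Since $M$ is a power of two, $\Phi(Y)$ does not contain $X$.
\end{itemize}
As $\Phi$ is an automorphism of $T$, the image of the remaining variable $X$ must contain $X$. Hence $X$ occurs in $\Phi(\ol u)$ if and only if it occurs in $\ol u$. This holds for every $j$, so $\nu(u)=\nu(v)$.
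\end{proof}

The main theorem now follows.

\begin{Thm}\label{Main}
Let $k$ be any field of characteristic two, let $n>m>\ell\ge2$, and let $G$ and $H$ be the groups of order $2^{n+m+\ell}$ defined above. For $r\ge1$ and $0\le i\le r$, put $\Gamma_i=G^i\times H^{r-i}$. Then
\begin{enumerate}
\item the algebras $k\Gamma_0,\dots,k\Gamma_r$ are all isomorphic, and hence so are the Gerstenhaber algebras $HH^*(k\Gamma_i)$;
\item the BV algebras $HH^*(k\Gamma_0),\dots,HH^*(k\Gamma_r)$ are pairwise non-isomorphic.
\end{enumerate}
In particular $kG\cong kH$, but $HH^*(kG)$ and $HH^*(kH)$ are not isomorphic as BV algebras.
\end{Thm}

\begin{proof}
By Lemma~\ref{Iso}, each $k\Gamma_i$ is isomorphic to $B$. Under this isomorphism the standard trace of $\Gamma_i$ becomes $u_i\tau_0^{\ot r}$, where $u_i=u_G^{\ot i}\ot u_H^{\ot(r-i)}$. Lemma~\ref{Units} gives $\nu(u_i)=i$, and Proposition~\ref{Invariant} finishes the proof.
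\end{proof}

\begin{Cor}
Let $i\ne i'$. No algebra isomorphism $k\Gamma_i\to k\Gamma_{i'}$ preserves the standard trace, even up to a scalar. Moreover, the Tate--Hochschild cohomology rings of $k\Gamma_i$ and $k\Gamma_{i'}$, with the BV structures described in \cite{LWZ}, are not isomorphic as BV algebras.
\end{Cor}

\begin{proof}
An isomorphism preserving the trace up to a scalar would induce an isomorphism of BV algebras, contrary to Theorem~\ref{Main}.

For a nontrivial $2$-group $\Gamma$, the map $a\mapsto\sum_{g\in\Gamma}gag^{-1}$ is zero on $k\Gamma$, because all centralisers have even order. So the Tate--Hochschild cohomology of $k\Gamma$ equals $HH^*(k\Gamma)$ in all degrees $\ge0$. Its BV operator is Tradler's operator in positive degrees and is zero in degree zero \cite{LWZ}. An isomorphism of the Tate--Hochschild BV algebras would thus restrict to an isomorphism of BV algebras $HH^*(k\Gamma_i)\to HH^*(k\Gamma_{i'})$.
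\end{proof}

\end{document}
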